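# Competitive Equilibrium for Almost All Incomes: Short Proofs for Four Goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** A market with indivisible goods may have no competitive equilibrium (CE). Babaioff, Nisan and Talgam-Cohen asked when such failures are confined to a measure-zero set of incomes. Segal-Halevi settled the last open cases for monotone preferences, which concern four goods. With three or more agents, a CE may fail to exist on an open set of incomes. With four or more agents, this happens even for additive preferences. With three additive agents, a CE exists for almost all incomes.

This paper gives shorter, self-contained proofs of these results. For monotone preferences, one example with a four-step proof covers all markets with at least three agents and at least four goods. For three additive agents, the equilibrium is written down directly, without sequential games or backward induction. The same construction covers two agents with monotone preferences.

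**Keywords:** Competitive equilibrium · Fair division · Indivisible goods · Generic budgets

## 1 Introduction

In a Fisher market, agents spend given incomes on goods and have no other use for money. A *competitive equilibrium* (CE) consists of prices and an allocation of all the goods, such that each agent receives a best affordable bundle. It describes a market at rest. It also serves as a rule for fair division, with incomes standing for entitlements (Varian 1974; Budish 2011).

With indivisible goods a CE need not exist: no price settles a contest between two equally rich agents over one good. Babaioff, Nisan and Talgam-Cohen (2019, 2021) observed that this obstacle disappears when the incomes are perturbed, and asked:

> *For which numbers of agents and goods does a CE exist for almost all incomes?*

For monotone preferences, they gave a positive answer for at most three goods, and for four goods and two agents. They gave a negative answer for five goods and two agents. The remaining cases were settled by the following result. Its fairness notion is recalled in Section 3.

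**Main Theorem** (Segal-Halevi 2020, Theorems 3–5). *With $m\ge4$ goods and $n\ge3$ agents, there are monotone preferences and a positive-measure set of incomes for which there is no CE, and not even a CE-fair allocation. If $n\ge4$, the preferences can be chosen additive. If $m=4$, $n=3$ and the preferences are additive, then a CE exists for almost all incomes.*

### 1.1 Contributions

This paper proves all three statements of the Main Theorem by simpler arguments.

- **Monotone preferences.** The original proof combines an example for three agents, a different example for four or more agents, and a lemma on adding goods. Theorem 1 replaces them with one short example.
- **Three additive agents.** The original proof develops a theory of picking-sequences with prices, and applies it to thirteen such sequences played in subgame-perfect equilibrium. Theorem 2 uses seven explicit price-vectors and no game theory.
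- **Four or more additive agents.** Theorem 3 streamlines the original example, so that each step is one application of the pigeonhole principle.

Short proofs of the older cases are included too, so every entry in the following table is proved here.

| | At most 3 goods | 4 goods | 5 or more goods |
|---|---|---|---|
| 2 agents | Yes (Prop. 1) | Yes (Thm. 2) | No (Prop. 2) |
| 3 agents | Yes (Prop. 1) | No (Thm. 1); Yes if additive (Thm. 2) | No (Thm. 1) |
| 4 or more agents | Yes (Prop. 1) | No, even if additive (Thm. 3) | No, even if additive (Thm. 3) |

### 1.2 Paper layout

Sections 2 and 3 contain the definitions and the only lemma. Section 4 is a warm-up, Section 5 proves the Main Theorem, and Section 6 completes the table. Sections 7 and 8 discuss related work and open questions. Appendix A compares the proofs with the original ones.

## 2 Preliminaries

There are $m\ge1$ goods and $n\ge2$ agents. Agent $i$ has an income $t_i>0$. The agents Alice, Bob, Carl and Dana have incomes $a,b,c,d$. Bundles are written as strings, so $xy$ means $\{x,y\}$.

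Agent $i$ has a complete and transitive preference relation $\succeq_i$ on bundles, with strict part $\succ_i$. All preferences are *monotone*: $X\supseteq Y$ implies $X\succeq_i Y$. A preference is *additive* if it ranks bundles by the sum of some nonnegative values of their goods. Indifferences are allowed, and ties in the choice of a "best" or "favourite" option may be broken arbitrarily.

An *allocation* is a partition $(X_1,\dots,X_n)$ of the goods. Agent $i$ *holds* a bundle $Y$ if $Y\subseteq X_i$. A *price-vector* $p$ gives each good a positive price, and $p(Y)$ is the total price of $Y$. Agent $i$ can *afford* $Y$ if $p(Y)\le t_i$.

**Definition 1.** An allocation and a price-vector form a *CE* if, for every agent $i$:

1. $i$ can afford $X_i$;
2. $X_i\succeq_i Y$ for every bundle $Y$ that $i$ can afford.

An agent for whom Condition 2 holds is *satisfied*. For a given class of preferences, a CE exists *for almost all incomes* if, outside a set of income-vectors of Lebesgue measure zero, every profile in the class has a CE.

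In all constructions below, an agent who gets a non-empty bundle pays exactly his or her income, so only Condition 2 needs checking. The number $\epsilon>0$ is taken small enough to preserve the finitely many strict inequalities in use.

## 3 A Fairness Property of Competitive Equilibria

Segal-Halevi (2020) calls an allocation *CE-fair* if it has two properties, (P1) and (P2). Only the first is needed here:

> **(P1)** Let $i$ be an agent, $K$ a set of agents, and $1\le l\le k$ integers with $t_i\ge\frac lk\sum_{j\in K}t_j$. Then every partition of $\bigcup_{j\in K}X_j$ into $k$ possibly empty parts has $l$ parts whose union $W$ satisfies $X_i\succeq_i W$.

The case $l=1$ suggests the following term.

**Definition 2.** Agent $i$ *objects* to an allocation if, for some $k\ge1$, there are $k$ disjoint bundles such that:

- $i$ strictly prefers each of them to $X_i$, and
- their goods belong to a set of agents whose total income is at most $k\,t_i$.

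For example, an agent who envies a poorer agent objects with $k=1$.

**Lemma 1.** *If some agent objects to an allocation, then it is neither a CE allocation nor CE-fair.*

*Proof.* In a CE, the $k$ bundles would cost at most $k\,t_i$ in total. So $i$ could afford one of them, contrary to Condition 2.

For CE-fairness, add the owners' other goods to one of the $k$ bundles. By monotonicity, the resulting partition violates (P1) with $l=1$. ∎

## 4 Warm-up: At Most Three Goods

The following result is due to Babaioff et al. (2019). The construction is that of Segal-Halevi (2020), stated without games. It shows a device used again in Section 5: one agent takes a cheap good that the next-richest agent does not want.

**Proposition 1.** *With $m\le3$ goods, a CE exists for almost all incomes.*

*Proof.* Assume that the incomes are distinct, and let $a>b>c$ be the three highest, with $c=0$ if $n=2$. Assume also that $a\ne b+c$.

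Suppose that $m\le2$, or that $m=3$ and $a<b+c$. The $m$ richest agents, from the richest down, each buy a favourite remaining good with their whole income. Nobody can afford two goods, or a good sold before his or her turn. So this is a CE.

Suppose that $m=3$ and $a>b+c$. Let $z$ be Bob's least favourite good. Alice takes her best pair containing $z$, paying $c+\epsilon$ for $z$ and $a-c-\epsilon>b$ for the other good. Bob gets the last good for $b$. Alice cannot afford the pair without $z$. Bob's only affordable alternative is $z$, and the other agents can afford no good. ∎

## 5 Four Goods

### 5.1 Three or more agents with monotone preferences

Think of a fine pair of shoes $wx$ and a plain pair $yz$. Alice needs a complete pair, while everyone else needs only one shoe.

**Theorem 1.** *For all $n\ge3$ and $m\ge4$, there are monotone preferences and a non-empty open set of incomes for which no allocation is CE-fair and no CE exists.*

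*Proof.* Fix four goods $w,x,y,z$. All other goods are worthless. The agents value bundles as follows.

| | Value 2 | Otherwise, value 1 | Otherwise |
|---|---|---|---|
| Alice | contains $w$ **and** $x$ | contains $y$ **and** $z$ | value 0 |
| Every other agent | contains $w$ **or** $x$ | contains $y$ **or** $z$ | value 0 |

Consider the incomes satisfying
$$a>\text{the sum of all other incomes},\qquad a<2b,\qquad a<3c .$$
This open set contains $(a,b,c)=(11,6,4)$, with any further incomes summing to less than $1$. Suppose that nobody objects to some allocation.

1. The total income is less than $2a$, so Alice holds $wx$ or $yz$. Otherwise she objects with these two pairs.
2. She does not hold $wx$. Otherwise Bob objects with $w$ and $x$, since $a<2b$. So she holds $yz$, and her value is $1$.
3. She also holds $w$ or $x$. Otherwise she objects with $wx$, whose owners together have less income than she does.
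4. So she holds three of the four goods, and Bob or Carl holds none of the four. That agent objects with her three goods, since $a<3b$ and $a<3c$.

This is a contradiction, and Lemma 1 completes the proof. ∎

### 5.2 Three agents with additive preferences, or two agents

**Theorem 2.** *Suppose there are four goods.*

*(a) Three additive agents with incomes $a>b>c$ have a CE whenever $a\notin\{b+c,\ 2b-c,\ 2b+c\}$.*

*(b) Two agents with monotone preferences and incomes $a>b$ have a CE whenever $a\ne2b$.*

*In both settings, a CE exists for almost all incomes.*

*Proof.* Consider part (a) first. In Cases 1, 3 and 4 below, additivity is not used. In these cases all prices exceed $c$, so Carl gets nothing and is satisfied.

**Case 1: $a>2b+c$.** Let $z$ be Bob's least favourite good. Alice takes her best triplet containing $z$. She pays $c+\epsilon$ for $z$, and $(a-c-\epsilon)/2>b$ for each of the other two goods. Bob gets the last good for $b$.

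Bob's only affordable alternative is $z$. The triplet without $z$ costs $a+b-c-\epsilon>a$, so every bundle that Alice can afford lies in a triplet containing $z$. Both are satisfied.

**Case 2: $\max(b+c,\,2b-c)<a<2b+c$.** Alice, Bob, Alice and Carl, in this order, each take a favourite remaining good. Call these goods $w,x,y,z$. Put $q=\min(b,a-b)-\epsilon$, and give them the strictly decreasing prices
$$(p_w,p_x,p_y,p_z)=(a-q,\ b,\ q,\ c).$$

Carl can afford only $z$. Since $q+c>b$, Bob can afford only the single goods $x,y,z$, among which he chose $x$. Alice can afford no triplet, since $b+q+c>a$. She cannot afford $wx$, since $b>q$. Every other pair consists of a good that she values at most as much as $w$, and a good that she values at most as much as $y$. By additivity, she is satisfied with $wy$.

In the remaining cases $a<\max(b+c,\,2b-c)$, so $a<2b$. From now on, let $w$ be **Bob's favourite good**, and name the other goods so that
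$$wx\succeq_A wy\succeq_A wz .$$

**Case 3: $b>2c$ and $yz\succeq_B w$.** Alice takes a best pair, choosing $wx$ if some best pair contains $w$. Bob gets the other two goods. Her goods cost $a/2$ each, and his cost $b/2$ each.

Alice can afford no triplet, since $a/2+b>a$. Bob can afford only his own pair and single goods. His pair is $yz$ or contains $w$, so he weakly prefers it to every single good. Both are satisfied.

Having dealt with Case 3, assume from now on that
$$b>2c\quad\Longrightarrow\quad w\succ_B yz. \tag{$*$}$$

**Case 4: $b+c<a<2b-c$.** Put $\delta=a-b$, so that $c<\delta<b-c$. In particular, $b>2c$.

*(i) Suppose $wy\succeq_A xyz$.* Bob takes the better of $xz$ and $yz$, paying $c+\epsilon$ for $z$ and $b-c-\epsilon$ for the other good. Alice gets $w$ for $b+\epsilon$ and the last good for $\delta-\epsilon$.

Bob can afford neither $w$ nor $xy$, which costs $b+\delta-c-2\epsilon>b$. So he is satisfied. Alice cannot afford $w$ together with Bob's good from $xy$, since these cost $2b-c>a$. So every bundle she can afford lies in her own bundle, in $wz$, or in $xyz$. She holds $wx$ or $wy$, so she is satisfied.

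*(ii) Suppose $xyz\succ_A wy$.* Bob gets $w$ and Alice gets $xyz$, at the prices
$$(p_w,p_x,p_y,p_z)=(b,\ b-c,\ \delta-\epsilon,\ c+\epsilon).$$

The only pair that Bob can afford is $yz$, so he is satisfied by $(*)$. Alice can afford neither $wx$, which costs $2b-c$, nor $wyz$, which costs $a+c$. So every bundle she can afford lies in $xyz$, $wy$ or $wz$, and she is satisfied.

**Case 5: $a<b+c$.** Let $g$ be Carl's least favourite good in $xyz$. For a good $h\in xyz$, an *$h$-pair* is one of the two pairs in $xyz$ that contain $h$.

*(i) Suppose Alice weakly prefers $w$ to both $g$-pairs.* Alice gets $w$ for $a$. Bob takes his better $g$-pair, paying $\epsilon$ for $g$ and $b-\epsilon$ for the other good. Carl gets the last good for $c$.

Carl's only affordable alternative is $g$. The pair in $xyz$ without $g$ costs $b+c-\epsilon>a$. So Bob can afford only subsets of $g$-pairs, and Alice can afford only these and $w$. All three are satisfied.

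*(ii) Suppose Alice strictly prefers some $g$-pair to $w$.* Put $h=x$ if $a>2c$, and $h=g$ otherwise. Bob gets $w$ for $b$. Alice takes her better $h$-pair, paying $a-c-\epsilon$ for $h$ and $c+\epsilon$ for the other good. Carl gets the last good for $c$.

When $a>2c$, additivity makes Alice's pair her best pair in $xyz$. So for either choice of $h$, she prefers her pair to $w$. Carl has an affordable alternative only when $a\le2c$, and then it is $g$. Thus nobody wants to switch to a single good.

Pairs containing $w$ cost more than $a$, since $b+c>a$ and $b>c+\epsilon$. The $h$-pairs cost at least $a-\epsilon>b$, and Alice holds the better one. Every triplet costs more than $a$.

This leaves the pair in $xyz$ without $h$, which costs $2c+\epsilon$. If Alice can afford it, then $a>2c$, and she already holds her best pair in $xyz$. If Bob can afford it, then $a>b>2c$, so the pair is $yz$, and he prefers $w$ by $(*)$. All three are satisfied, which proves (a).

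For part (b), add Carl with an income $c>0$ so small that $a>2b+c$ or $b+c<a<2b-c$. Only Cases 1, 3 and 4 can arise. They need only monotonicity and give Carl nothing, so they yield a CE for Alice and Bob.

In both parts, after allowing for all orderings of the agents, the excluded incomes lie in finitely many hyperplanes. ∎

### 5.3 Four or more agents with additive preferences

**Theorem 3.** *For all $n\ge4$ and $m\ge4$, there are additive preferences and a non-empty open set of incomes for which no allocation is CE-fair and no CE exists.*

*Proof.* Four goods have the values below. All other goods are worthless and are ignored.

| | $w$ | $x$ | $y$ | $z$ |
|---|---|---|---|---|
| Alice | 3 | 2 | 2 | 0 |
| Bob | 4 | 2 | 2 | 3 |
| Every other agent | 1 | 3 | 3 | 1 |

Let $a>b>c>d$ be the four highest incomes, and let $s$ be the total income of all agents other than Alice and Bob. Require
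$$s<a<2c,\qquad b<2d,\qquad a+c<2b .$$
These conditions hold on an open set containing $(a,b,c,d)=(19,15,10,8)$, with any further incomes summing to less than $1$. Suppose that nobody objects to some allocation.

1. *Alice does not hold $xy$.* Otherwise Carl's value is at most $2$, and he objects with $x$ and $y$, since $a<2c$.
2. *Alice holds $w$.* Otherwise her value is at most $2$, and she objects with $w$, whose owner is poorer.
3. *Bob holds at most one good, so his value is at most $3$.* Otherwise Carl or Dana holds nothing. That agent objects with two of Bob's goods, since $b<2d<2c$.
4. *Alice holds only $w$.* Suppose she holds another good $u$. One of the two remaining goods, $u'$, is not Bob's. Then $w$ and $uu'$ belong to agents with total income at most $a+c<2b$. Each is worth at least $4$ to Bob, so he objects.
5. *Bob holds $z$.* Otherwise his value is at most $2$, and he objects with $z$, whose owner is poorer.

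Now $xy$ belongs to agents with total income at most $s<a$. Alice values it at $4>3$, so she objects. This is a contradiction, and Lemma 1 completes the proof. ∎

**Remark.** Theorems 1 and 3 also hold with strict preferences. Add $2^{-j}$ to the value of a bundle for containing the $j$-th good. This breaks all ties and preserves additivity. The original values are integers, so every objection survives.

## 6 Five or More Goods

Theorem 1 covers three or more agents. The two-agent case is due to Babaioff et al. (2019), and the example below is a reduced form of theirs.

**Proposition 2.** *For two agents and $m\ge5$ goods, there are monotone preferences for which no CE exists when $b<a<4b/3$.*

*Proof.* Only the goods $v,w,x,y,z$ have value. A *mixed pair* has one good from $vw$ and one from $xyz$. Alice values a bundle at $1$ if it contains $vw$ or $xyz$, and at $0$ otherwise. Bob values it at $2$ if it contains a mixed pair, otherwise at $1$ if it contains $xyz$, and otherwise at $0$.

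In a CE, $p(vw)+p(xyz)\le a+b<2a$. So Alice can afford, and hence holds, $vw$ or $xyz$. Therefore Bob holds no mixed pair.

If Alice holds $vw$, then $p(vw)\le a$. If she holds $xyz$, then Bob's value is $0$, so $p(xyz)>b$, and again $p(vw)\le a$. The cheapest mixed pair thus costs at most
$$\frac{p(vw)}2+\frac{p(xyz)}3=\frac{p(vw)}6+\frac{p(vw)+p(xyz)}3\le\frac a6+\frac{a+b}3<b .$$
So Bob is not satisfied, a contradiction. ∎

Propositions 1 and 2 and Theorems 1 and 2 give the full characterization.

**Corollary 1.** *For monotone preferences, a CE exists for almost all incomes if and only if $m\le3$ or $(n,m)=(2,4)$.*

## 7 Related Work

Budish (2011) introduced the maximin share, and used slightly unequal incomes to obtain approximate equilibria. Babaioff et al. (2021) studied exact equilibria with generic incomes for two additive agents, and extended the maximin-share guarantee to unequal incomes. Property (P1) is Segal-Halevi's version of that guarantee for subsets of agents. The pigeonhole argument of Lemma 1 comes from these works.

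Theorem 2(b) was first proved by Babaioff et al. (2019), with a different set of excluded incomes. The closest work to this paper is Segal-Halevi (2020), to whom the Main Theorem is due. That paper also treats chores and strengthens Proposition 2 to CE-fair allocations. Neither of these extensions is reproved here.

## 8 Future Work

For two or three additive agents and at least five goods, existence for almost all incomes appears to remain open. The proof of Theorem 2(a) uses additivity only to know that replacing a good by a better one does not make a bundle worse. It would be interesting to know how far this weaker assumption suffices with more goods.

## Appendix A: Proof Comparison

In this appendix, "the original" means Segal-Halevi (2020).

**Theorem 1.** The central conflict comes from the original three-agent example: Alice prefers $wx$ to $yz$, but Bob can afford one of $w,x$ if she holds both. Here the rankings of all other pairs are discarded, and all agents except Alice share one valuation. The argument does not depend on $n$ or $m$. Hence the monotone result needs neither a second example nor a lemma on adding goods.

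**Theorem 2.** The original algorithm has seven income ranges, and four of them involve a game in which agents choose among picking-sequences. Its analysis uses four lemmas on dominated bundles, a reduction to strict preferences, and the backward-induction analysis of the two-agent case. None of these is needed here.

The allocations themselves descend from that algorithm:

- Case 1 corresponds to its first range.
- Case 2 uses the picking order of its third range, played sincerely, with prices that also cover its second range.
- Cases 3 and 4 give explicit outcomes for its fourth range and for the two-agent game. The equal-split prices of Case 3 already appear in Babaioff et al. (2019).
- Case 5, with the help of Case 3, replaces the seven picking-sequences of its last three ranges by two price-vectors.

The five hyperplanes excluded in Theorem 2(a) are among the eight excluded in the original. The proof also specifies the equilibrium completely, whereas the original leaves the selection of a suitable subgame-perfect equilibrium to the analysis.

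**Theorem 3.** The pattern of preferences is that of the original four-agent example, and the gain here is smaller. Unused income inequalities are dropped, and only three valuations are needed. Additional goods are handled within the same argument.

## References

Babaioff M, Nisan N, Talgam-Cohen I (2019) Competitive equilibrium with generic budgets: beyond additive. arXiv:1911.09992

Babaioff M, Nisan N, Talgam-Cohen I (2021) Competitive equilibrium with indivisible goods and generic budgets. *Mathematics of Operations Research* 46(1):382–403. arXiv:1703.08150

Budish E (2011) The combinatorial assignment problem: approximate competitive equilibrium from equal incomes. *Journal of Political Economy* 119(6):1061–1103

Segal-Halevi E (2020) Competitive equilibrium for almost all incomes: existence and fairness. *Autonomous Agents and Multi-Agent Systems* 34, article 26. arXiv:1705.04212

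Varian HR (1974) Equity, envy, and efficiency. *Journal of Economic Theory* 9(1):63–91
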